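\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sfix}{\sigma^N_{\rm fix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Truncated log-odds of a selective sweep]{Truncated log-odds of a selective sweep:\\ a short proof of the house theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boenkost, Hermann, T\'obi\'as and Wakolbinger showed that in the Moran model with moderate selection, conditioned on fixation, the logarithmic sizes of the mutant and the resident population converge to the outline of a house. The convergence is uniform along the roof and holds in the Skorokhod $M_1$ sense at the walls. We give a short proof of their theorem that needs neither a division of the sweep into phases nor an approximation by branching processes. The roof comes from Doob's inequality for a single martingale, the conditional expectation of the fixation time. The walls come from the gambler's ruin formula and a union bound. The main estimate is non-asymptotic, and it also proves the same authors' conjecture on the shape of the roof under quasi-weak selection.
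\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that one individual in a population of constant size $N$ acquires a mutation with selective advantage $s>0$, and that its descendants go on to replace everybody else. In the deterministic description of such a \emph{selective sweep}, the mutant frequency solves $\dot x=sx(1-x)$. Equivalently, the log-odds $\log\frac{x}{1-x}$ grow linearly with slope $s$. This description fails while one of the two types has fewer than about $1/s$ individuals. There genetic drift dominates, and a successful sweep passes through these states faster than the logistic curve predicts; see \citet{B98} for the onset of the sweep.

A simple correction is to round population sizes below $1/s$ up to $1/s$. With $k$ mutants present, this leads to the \emph{truncated log-odds}
\begin{equation}\label{defF}
 F(k):=\log\frac{k\vee s^{-1}}{(N-k)\vee s^{-1}}=\log^+(sk)-\log^+(s(N-k)).
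\end{equation}
We will show that in the Moran model no further correction is needed. Conditionally on fixation, and from the first mutant to the last resident, $F$ follows a straight line of slope $s$, with a maximal deviation that is bounded in $L^2$ uniformly in $N$ (Proposition~\ref{prop:line}).

\subsubsection*{The house theorem}
Our aim is a short proof of the main result of \citet[Theorem~2.5]{BHTW26}, restated as Theorem~\ref{thm:house} below. It concerns $s=N^{-b+o(1)}$ with $0\le b<1$ and the timescale $s^{-1}\log N$. In the limit, the base $N$ logarithm of the number of mutants jumps to $b$ and rises linearly to $1$. That of the number of residents then falls linearly to $b$ and jumps to $0$. For constant $s$ there are no jumps, and the result goes back to \citet[Corollary~4.8]{HGSTW24}.

The only proof of the full theorem that we know of is the original one. It cuts the sweep into five phases, analyses a near-critical Galton--Watson process in each, and joins the pieces by a random time change. For the $M_1$ convergence it uses a comparison with a Bessel-like random walk, the law of the iterated logarithm of \citet{HKK03}, a time reversal and a coupling. Here Proposition~\ref{prop:line} replaces the first group of arguments, and a union bound over the levels $1,2,4,\dots$ replaces the second. Besides basic facts on finite Markov chains, we use only the gambler's ruin formula, Doob's $L^2$ inequality and Skorokhod's criterion for $M_1$ convergence.

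\subsubsection*{Related work}
Our ingredients are classical. Conditional fixation times have long been computed by summing mean sojourn times; see \citet{E04}, \citet{D08} and \citet{AS06}, and \citet{HS19} for higher cumulants. The second moment identity that we use is a case of Kac's moment formula \citep{FP99}. Closest to Proposition~\ref{prop:line} is \citet[Lemma~3.1]{EPW06}: the fixation time of the conditioned Wright--Fisher diffusion with selection coefficient $\alpha$ has mean $2\alpha^{-1}\log\alpha+O(\alpha^{-1})$ and variance $O(\alpha^{-2})$. We prove the Moran analogue, with the mean computed from every initial state, and observe that it controls the whole path. The idea of deducing the path of a birth-and-death process from its mean hitting times appears, in another setting, in \citet{BMR16}. The reduction of the $M_1$ statement to near-monotonicity of the paths is taken from \citet{BHTW26}, but none of their results is used.

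\subsubsection*{Structure of the paper}
Section~\ref{sec:model} contains the model and the theorem. Parts I and II of the theorem are proved in Sections~\ref{sec:partI} and~\ref{sec:partII}. Section~\ref{sec:disc} comments on the proof and treats quasi-weak selection.

\section{Model and main result}\label{sec:model}

\subsection{The Moran model and its logarithmic scaling}
Fix $a>0$ and a sequence $(\varphi_N)$ in $(0,1]$ such that
\begin{equation}\label{assume}
 b_N:=-\log_N\varphi_N\to b\in[0,1)\quad\text{as }N\to\infty .
\end{equation}
This covers strong ($\varphi_N\equiv1$), quasi-strong ($b=0$, $\varphi_N\to0$) and moderate ($b>0$) selection. We write $\log^+x:=\log(x\vee1)$, and likewise for other bases.

\begin{definition}
For $N\ge2$ put $s:=a\varphi_N$ and $q(k):=k(N-k)/N$. The number of mutants $X_1^N$ is the Markov chain on $\{0,\dots,N\}$ that starts in $1$ and jumps
\[
 k\to k+1\ \text{ at rate }(1+s)q(k),\qquad k\to k-1\ \text{ at rate }q(k).
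\]
The number of residents is $X_0^N:=N-X_1^N$, and $T:=\inf\{t\ge0:X_1^N(t)=N\}$ is the \emph{fixation time}.
\end{definition}

\begin{definition}
With $(X_0^N(t),X_1^N(t)):=(N,0)$ for $t<0$, put
\[
 H_i^N(t):=\log_N^+X_i^N\Big(\frac{t\log N}{\varphi_N}\Big),\quad t\in\R,\ i\in\{0,1\},
 \qquad \sfix:=\frac{\varphi_N}{\log N}\,T .
\]
\end{definition}

\subsection{Convergence to the house}
Write $c:=1-b$. The limiting paths are
\begin{equation}\label{house}
 h_0(t):=\begin{cases}1,&t<\frac ca,\\[2pt] 2-b-at,&\frac ca\le t<\frac{2c}a,\\[2pt] 0,&t\ge\frac{2c}a,\end{cases}
 \qquad
 h_1(t):=\begin{cases}0,&t<0,\\[2pt] b+at,&0\le t<\frac ca,\\[2pt] 1,&t\ge\frac ca.\end{cases}
\end{equation}
Let $\mathcal D$ be the space of c\`adl\`ag functions from $\R$ to $[0,1]$.

\begin{theorem}[\citealp{BHTW26}]\label{thm:house}
Let $i\in\{0,1\}$. Conditionally on $\{T<\infty\}$, the following convergences hold in probability as $N\to\infty$.
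\begin{itemize}
\item[I.1)] $\sfix\to\frac{2(1-b)}a$.
\item[I.2)] For every $\eps>0$, $\sup_{t\in D_i^\eps}|H_i^N(t)-h_i(t)|\to0$, where
\[
 D_1^\eps:=\R\setminus[0,\eps),\qquad
 D_0^\eps:=\R\setminus\big(\tfrac{2(1-b)}a-\eps,\tfrac{2(1-b)}a+\eps\big).
\]
\item[I.3)] If $b=0$, then $\sup_{t\in\R}|H_i^N(t)-h_i(t)|\to0$.
\item[II)] $H_i^N\to h_i$ in the Skorokhod $M_1$ topology on $\mathcal D$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:line}
As usual, $M_1$ convergence on $\R$ means $M_1$ convergence on every compact interval whose endpoints are continuity points of the limit. Nothing is lost by this localisation: by I.1), with probability tending to $1$ the paths $H_i^N$ and $h_i$ coincide outside $[0,\frac{2c}a+1]$.
\end{remark}

\section{Proof of Theorem~\ref{thm:house} part I}\label{sec:partI}

\subsection{Strategy of the proof}
Abbreviate $X:=X_1^N$ and $r:=1/(1+s)$. Let $\P_k$ be the law of $X$ started in $k$, and let $\P_k^*:=\P_k(\,\cdot\mid T<\infty)$ for $k\ge1$. Under the laws $\P_k^*$, which form a Doob $h$-transform, $X$ is a Markov chain on $\{1,\dots,N\}$ with steps $\pm1$ that is eventually absorbed in $N$. As the state space is finite, $T$ has moments of all orders. Put $m(k):=\E_k^*[T]$. With $(\mathcal F_t)$ the filtration of $X$, the Markov property shows that
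\begin{equation}\label{defM}
 M(t):=t\wedge T+m(X(t))-m(1)=\E_1^*[T\mid\mathcal F_t]-\E_1^*[T].
\end{equation}
So $M$ is a martingale, whose size is governed by the variance of $T$. We will see that this variance is $O(s^{-2})$ and that $s\,m(k)=F(N)-F(k)+O(1)$. Hence $F(X(t))$ stays close to a straight line. This determines both population sizes above the level $1/s$, because the larger of the two always lies between $N/2$ and $N$.

\subsection{Setbacks, sojourn times and the truncated log-odds}\label{sec:aux}
The three results of this subsection hold for all $N\ge2$ and $s\in(0,a]$; they do not use \eqref{assume}. For $1\le j,k\le N-1$ let
\[
 \pi(k,j):=\P_k^*(X(t)=j\text{ for some }t\ge0),\qquad
 g(j):=\E_j^*\Big[\int_0^\infty\mathbf 1_{\{X(t)=j\}}\,\dd t\Big].
\]
Clearly $\pi(k,j)=1$ for $j\ge k$.

\begin{lemma}[Setbacks]\label{lem:hit}
For $1\le j\le k\le N-1$,
\[
 \pi(k,j)\le\min\Big\{r^{k-j},\ \frac jk,\ \frac{N-k}{N-j}\Big\}.
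\]
\end{lemma}

\begin{lemma}[Sojourn times]\label{lem:green}
Let $\psi(x):=1/(1\vee sx)$ and $w(x):=\psi(x)+\psi(N-x)$. Then for $1\le j\le N-1$,
\[
 w(j)-w(j)^2\le g(j)\le w(j).
\]
\end{lemma}

\begin{prop}[Linear growth]\label{prop:line}
Let $F$ be as in \eqref{defF}. There is a finite constant $C$, depending only on $a$, such that
\[
 \E_1^*\Big[\sup_{t\ge0}\big|F(X(t))-F(0)-s\,(t\wedge T)\big|^2\Big]\le C .
\]
\end{prop}

\subsection{Proof of Lemmas~\ref{lem:hit} and~\ref{lem:green} and of Proposition~\ref{prop:line}}
Put $v(n):=(1+s)^n-1$. Until absorption, the jump chain of the unconditioned process is a random walk with odds $1+s$ for an upward step. So for $0\le j\le k\le\ell\le N$ with $j<\ell$, the gambler's ruin formula reads
\begin{equation}\label{ruin}
 \P_k(X\text{ hits }j\text{ before }\ell)=\frac{v(\ell-k)}{v(\ell-j)} .
\end{equation}
In particular, $\P_k(T<\infty)=1-v(N-k)/v(N)=(1+s)^{N-k}v(k)/v(N)$.

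\begin{proof}[Proof of Lemma~\ref{lem:hit}]
By \eqref{ruin} and the strong Markov property,
\[
 \pi(k,j)=\frac{v(N-k)}{v(N-j)}\cdot\frac{\P_j(T<\infty)}{\P_k(T<\infty)}
 =r^{-(k-j)}\cdot\frac{v(j)}{v(k)}\cdot\frac{v(N-k)}{v(N-j)} .
\]
Since $r^nv(n)=1-r^n$ increases with $n$, each of the last two fractions is at most $r^{k-j}$. Therefore $\pi(k,j)$ is bounded by each of them, and by $r^{k-j}$. Since $v$ is convex and $v(0)=0$, the two fractions are at most $j/k$ and $(N-k)/(N-j)$, respectively.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
By the Markov property, $\P_j^*(X(t)=j)=\P_j(X(t)=j)$, so $g(j)$ can be computed for the unconditioned chain. The number of visits to $j$ is geometric, and so $1/g(j)$ is the total jump rate at $j$ times the probability of no return. By \eqref{ruin},
\begin{align*}
 \frac1{g(j)}&=(1+s)q(j)\Big(1-\frac{v(N-j-1)}{v(N-j)}\Big)+q(j)\frac{v(1)}{v(j)}\\
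 &=s\,q(j)\Big(1+\frac1{v(N-j)}+\frac1{v(j)}\Big).
\end{align*}
In other words,
\[
 g(j)=\frac{z}{1+\frac1{v(j)}+\frac1{v(N-j)}},\qquad\text{where }
 z:=\frac1{sj}+\frac1{s(N-j)}\ge w(j).
\]
From $v(n)\ge sn$ we get $g(j)\ge\frac z{1+z}\ge\frac{w(j)}{1+w(j)}\ge w(j)-w(j)^2$. From $\big(1+\frac1{v(n)}\big)^{-1}=1-r^n\le1\wedge sn$ we get
\[
 g(j)\le\frac{1-r^j}{sj}+\frac{1-r^{N-j}}{s(N-j)}\le w(j). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
The function $\psi$ is non-increasing with values in $[0,1]$, and $s\int_0^x\psi=\log^+(sx)$. Consequently
\begin{equation}\label{calc}
 F(N)-F(k)=s\int_k^Nw(x)\,\dd x,\qquad
 \sum_{j=1}^{N-1}w(j)^2\le4\int_0^\infty\psi(x)^2\,\dd x=\frac8s .
\end{equation}

\emph{1. The mean.} For $1\le k\le N-1$, adding up the times spent in the states $1,\dots,N-1$ gives
\begin{equation}\label{split}
 m(k)=\sum_{j=k+1}^{N-1}g(j)+\rho(k),\qquad
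 \rho(k):=\sum_{j=1}^k\pi(k,j)g(j)\le\sum_{n=0}^{k-1}r^nw(k-n),
\end{equation}
where the inequality comes from the two lemmas. In particular $0\le\rho(k)\le\frac2{1-r}=\frac{2(1+s)}s$. By Lemma~\ref{lem:green} and \eqref{calc}, replacing $g$ by $w$ in the first sum in \eqref{split} changes it by at most $8/s$. The resulting sum differs from $\int_k^Nw$ by at most $2$, since $w$ is the sum of two monotone functions with values in $[0,1]$. Hence
\begin{equation}\label{mean}
 \big|s\,m(k)-(F(N)-F(k))\big|\le10+4s ,
\end{equation}
and this is trivially true for $k=N$ as well.

\emph{2. The variance.} Under $\P_1^*$ the mean time spent in $k$ is $g(k)$. From $T^2=2\int_0^T(T-t)\,\dd t$ and the Markov property we obtain
\[
 \E_1^*[T^2]=2\,\E_1^*\Big[\int_0^Tm(X(t))\,\dd t\Big]=2\sum_{k=1}^{N-1}g(k)m(k).
\]
Insert \eqref{split} and note that $2\sum_{k<j}g(k)g(j)\le(\sum_kg(k))^2=(\E_1^*[T])^2$. This yields
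\begin{equation}\label{var}
\begin{split}
 \operatorname{Var}_1^*(T)\le2\sum_{k=1}^{N-1}g(k)\rho(k)
 &\le2\sum_{n\ge0}r^n\sum_{k=n+1}^{N-1}w(k)w(k-n)\\
 &\le\frac{16(1+s)}{s^2},
\end{split}
\end{equation}
because each inner sum is at most $8/s$ by the Cauchy--Schwarz inequality and \eqref{calc}.

\emph{3. The path.} By \eqref{defM}, by \eqref{mean} for $k=X(t)$ and $k=1$, and since $|F(1)-F(0)|\le2s$,
\[
 \big|F(X(t))-F(0)-s\,(t\wedge T)\big|\le s|M(t)|+20+10s\qquad\text{for all }t\ge0 .
\]
Doob's $L^2$ inequality and \eqref{var} give
\[
 \E_1^*\Big[\sup_{t\ge0}s^2M(t)^2\Big]\le4s^2\operatorname{Var}_1^*(T)\le64(1+s).
\]
As $s\le a$, the proposition follows.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:house} part I}\label{sec:complI}
We work under $\P_1^*$. Let $R_i(t):=(H_i^N(t)-b)^+$ be the height above the walls. For all $k\in\{0,\dots,N\}$,
\[
 \big|\log_N^+(sk)-(\log_N^+k-b)^+\big|\le|b+\log_Ns|,
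\]
and the right-hand side tends to $0$ by \eqref{assume}. In particular $-F(0)/\log N\to c$. Rescaling time in Proposition~\ref{prop:line} and dividing by $\log N$, we thus obtain
\begin{equation}\label{diff}
 \Delta_N:=\sup_{t\ge0}\big|R_1(t)-R_0(t)+c-a\,(t\wedge\sfix)\big|\to0\quad\text{in probability.}
\end{equation}

1. At time $\sfix$ we have $R_1=c$ and $R_0=0$. So $|a\sfix-2c|\le\Delta_N$, which proves I.1).

2. It follows that on $[0,\infty)$ the difference $R_1-R_0$ is within $2\Delta_N$ of $y(t):=(at-c)\wedge c$. Also, $R_0\vee R_1$ is within $\log_N2$ of $c$, because $N/2\le X_0^N\vee X_1^N\le N$. Now compare the identities
\begin{align*}
 R_0&=(R_0\vee R_1)-(R_1-R_0)^+, & (h_0-b)^+&=c-y^+,\\
 R_1&=(R_0\vee R_1)-(R_0-R_1)^+, & (h_1-b)^+&=c-(-y)^+,
\end{align*}
which hold on $[0,\infty)$. Since $H_i^N=h_i$ on $(-\infty,0)$, we arrive at
\begin{equation}\label{roof}
 \sup_{t\in\R}\big|R_i(t)-(h_i(t)-b)^+\big|\le\Delta_N':=2\Delta_N+\log_N2 .
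\end{equation}
For $b=0$ this proves I.3).

3. Fix $\eps>0$ and put $\eta:=(a\eps)\wedge c>0$. With probability tending to $1$ we have $\Delta_N'<\eta$ and $\sfix\le\frac{2c}a+\eps$; assume this. Whenever $h_i(t)\ge b+\eta$, the bound \eqref{roof} forces $H_i^N(t)>b$, and hence $|H_i^N(t)-h_i(t)|\le\Delta_N'$. This applies to $t\ge\eps$ if $i=1$, and to $t\le\frac{2c}a-\eps$ if $i=0$. On the rest of $D_i^\eps$, both $H_i^N$ and $h_i$ vanish. This proves I.2). \qed

\section{Proof of Theorem~\ref{thm:house} part II}\label{sec:partII}

\subsection{A criterion for $M_1$ convergence}\label{sec:crit}
For a real-valued c\`adl\`ag function $f$ on a compact interval $I$ and $\theta>0$, let $\operatorname{osc}(f,\theta)$ be the supremum, over all $t_1<t_2<t_3\le t_1+\theta$ in $I$, of the distance from $f(t_2)$ to the segment with endpoints $f(t_1)$ and $f(t_3)$. We use the criterion of \citet{S56}; see \citet[Theorem~12.5.1]{W02}. For c\`adl\`ag functions on $I$, it says that $f_n\to f$ in the $M_1$ topology if and only if
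\begin{itemize}
\item[(a)] $f_n(t)\to f(t)$ for all $t$ in a dense subset of $I$ containing both endpoints, and
\item[(b)] $\lim_{\theta\downarrow0}\limsup_{n\to\infty}\operatorname{osc}(f_n,\theta)=0$.
\end{itemize}
Let $\beta(f):=\sup_{t\le t'}(f(t)-f(t'))$ denote the largest setback of $f$. If $f(t_2)$ lies above the segment, its distance from it is at most $f(t_2)-f(t_3)$. If it lies below, the distance is at most $f(t_1)-f(t_2)$. Therefore
\begin{equation}\label{oscbeta}
 \operatorname{osc}(-f,\theta)=\operatorname{osc}(f,\theta)\le\beta(f)\qquad\text{for all }\theta>0 .
\end{equation}

\subsection{Setbacks on the logarithmic scale}

\begin{prop}\label{prop:walls}
For $f=H_1^N$ and for $f=-H_0^N$, and for every $\delta>0$,
\[
 \P_1^*(\beta(f)>\delta)\le2N^{-\delta}(1+\log_2N).
\]
\end{prop}

\begin{proof}
We may assume that $\gamma:=2N^{-\delta}<1$. Let $\mathcal K:=\{1,2,4,8,\dots\}\cap[1,N-1]$. This set has at most $1+\log_2N$ elements.

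If $\beta(H_1^N)>\delta$, there are times $0\le u<u'<T$ with $X(u')<N^{-\delta}X(u)$. Choose $k\in\mathcal K$ with $k\le X(u)<2k$. Then $X$ has visited $k$ by time $u$, and $X(u')<\gamma k$. So $X$ hits $j:=\lfloor\gamma k\rfloor$ after its first visit to $k$. For fixed $k$, the probability of this event is $0$ if $j=0$. Otherwise it is $\pi(k,j)\le j/k\le\gamma$, by the strong Markov property and Lemma~\ref{lem:hit}.

If $\beta(-H_0^N)>\delta$, there are times $0\le u<u'<T$ with $X_0^N(u)<N^{-\delta}X_0^N(u')$. Choose a power of two $k$ with $k/2<X_0^N(u)\le k$. Then $k<\gamma X_0^N(u')$, so $k\in\mathcal K$. The process $X_0^N$ has visited $k$ by time $u$, and afterwards it hits $\ell:=\lceil k/\gamma\rceil$. For fixed $k$, the probability of this event is $0$ if $\ell\ge N$. Otherwise it is $\pi(N-k,N-\ell)\le k/\ell\le\gamma$.

In both cases, summing over $k\in\mathcal K$ gives the claim.
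\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:house} part II}
Fix a compact interval $I$ whose endpoints are continuity points of $h_i$. Let $Q$ be a countable dense subset of $I$ that contains the endpoints and consists of continuity points of $h_i$. By part I, $H_i^N(t)\to h_i(t)$ in probability for each $t\in Q$. By Proposition~\ref{prop:walls} and \eqref{oscbeta}, $\sup_{\theta>0}\operatorname{osc}(H_i^N|_I,\theta)\to0$ in probability.

Realise the conditioned processes for all $N$ on one probability space. Every subsequence has a further subsequence along which these countably many convergences hold almost surely. Along it, (a) and (b) of Section~\ref{sec:crit} hold almost surely. Hence $H_i^N|_I\to h_i|_I$ in probability in the $M_1$ topology, which proves II). \qed

\section{Discussion and Outlook}\label{sec:disc}

\subsection{Where the five phases have gone}
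The phases distinguished by \citet{BHTW26} can still be read off from Lemma~\ref{lem:green}. Each state within distance $1/s$ of the boundary is occupied for a mean time of at most $2$, so the walls take time $O(1/s)$. Elsewhere the mean sojourn time in $j$ is roughly $\frac1{sj}+\frac1{s(N-j)}$, and the two terms produce the two sides of the roof. A separate treatment of these regions is unnecessary because the error terms $w(j)^2$ sum to $O(1/s)$ over the whole state space.

The price is that the argument relies on the birth-and-death structure of the two-type Moran model. It does not address the conjectures of \citet{BHTW26} on Cannings models and on clonal interference, for which their branching process methods may well be better suited.

\subsection{Quasi-weak selection: the roof is a tent}
If $N\varphi_N\to\infty$ but $b_N\to1$, the roof shrinks to a point. \citet[Section~5.4]{BHTW26} propose to magnify it by setting
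\[
 \widetilde H_i^N(t):=\frac{\big(H_i^N((1-b_N)t)-b_N\big)^+}{1-b_N}.
\]
Write $h_i^0$ for the functions \eqref{house} with $b=0$. They conjecture that $\widetilde H_i^N\to h_i^0$ in a suitable topology, provided that $b_N\to1$ slowly enough. Proposition~\ref{prop:line} gives uniform convergence, with a rate and without this proviso.

\begin{cor}
Instead of \eqref{assume}, assume only that $\varphi_N\in(0,1]$ and $K:=N\varphi_N>1$. Then there is a finite constant $C'$, depending only on $a$, such that for $i\in\{0,1\}$,
\[
 \E_1^*\Big[\sup_{t\in\R}\big|\widetilde H_i^N(t)-h_i^0(t)\big|^2\Big]\le\frac{C'}{(\log K)^2}.
\]
In particular, conditionally on fixation, $\widetilde H_i^N\to h_i^0$ uniformly in probability whenever $N\varphi_N\to\infty$.
\end{cor}

\begin{proof}
Since $K=N^{1-b_N}$, we have $\widetilde H_i^N(t)=\log_K^+\big(\varphi_NX_i^N(t\varphi_N^{-1}\log K)\big)$. Define $\Delta_N$ as in \eqref{diff}, with $R_i$, $c$ and $\sfix$ replaced by $\widetilde H_i^N$, $1$ and $\varphi_NT/\log K$. As $|\log^+(sk)-\log^+(\varphi_Nk)|\le|\log a|$ for all $k$, Proposition~\ref{prop:line} bounds the $L^2$ norm of $\Delta_N$ by $(\sqrt C+3|\log a|)/\log K$. At fixation $(\widetilde H_0^N,\widetilde H_1^N)=(0,1)$, and $\widetilde H_0^N\vee\widetilde H_1^N$ is always within $\log_K2$ of $1$. Moreover $\widetilde H_i^N=h_i^0$ on $(-\infty,0)$. So steps 1 and 2 of Section~\ref{sec:complI} apply with $b=0$, and they give $\sup_t|\widetilde H_i^N(t)-h_i^0(t)|\le2\Delta_N+\log_K2$.
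\end{proof}

\begin{thebibliography}{99}

\bibitem[Antal and Scheuring(2006)]{AS06}
T.~Antal and I.~Scheuring.
Fixation of strategies for an evolutionary game in finite populations.
\emph{Bull. Math. Biol.}, 68:1923--1944, 2006.

\bibitem[Bansaye et~al.(2016)]{BMR16}
V.~Bansaye, S.~M\'el\'eard, and M.~Richard.
Speed of coming down from infinity for birth-and-death processes.
\emph{Adv. Appl. Probab.}, 48:1183--1210, 2016.

\bibitem[Barton(1998)]{B98}
N.~H. Barton.
The effect of hitch-hiking on neutral genealogies.
\emph{Genet. Res.}, 72:123--133, 1998.

\bibitem[Boenkost et~al.(2026)]{BHTW26}
F.~Boenkost, F.~Hermann, A.~T\'obi\'as, and A.~Wakolbinger.
Logarithmic scaling of selective sweep curves: from tents to houses.
arXiv:2605.10617, 2026.

\bibitem[Durrett(2008)]{D08}
R.~Durrett.
\emph{Probability Models for DNA Sequence Evolution}.
Springer, second edition, 2008.

\bibitem[Etheridge et~al.(2006)]{EPW06}
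A.~Etheridge, P.~Pfaffelhuber, and A.~Wakolbinger.
An approximate sampling formula under genetic hitchhiking.
\emph{Ann. Appl. Probab.}, 16:685--729, 2006.

\bibitem[Ewens(2004)]{E04}
W.~J. Ewens.
\emph{Mathematical Population Genetics I: Theoretical Introduction}.
Springer, second edition, 2004.

\bibitem[Fitzsimmons and Pitman(1999)]{FP99}
P.~J. Fitzsimmons and J.~Pitman.
Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process.
\emph{Stochastic Process. Appl.}, 79:117--134, 1999.

\bibitem[Hambly et~al.(2003)]{HKK03}
B.~M. Hambly, G.~Kersting, and A.~E. Kyprianou.
Law of the iterated logarithm for oscillating random walks conditioned to stay non-negative.
\emph{Stochastic Process. Appl.}, 108:327--343, 2003.

\bibitem[Hathcock and Strogatz(2019)]{HS19}
D.~Hathcock and S.~H. Strogatz.
Fitness dependence of the fixation-time distribution for evolutionary dynamics on graphs.
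\emph{Phys. Rev. E}, 100:012408, 2019.

\bibitem[Hermann et~al.(2024)]{HGSTW24}
F.~Hermann, A.~Gonz\'alez~Casanova, R.~Soares~dos~Santos, A.~T\'obi\'as, and A.~Wakolbinger.
From clonal interference to Poissonian interacting trajectories.
arXiv:2407.00793, 2024.

\bibitem[Skorokhod(1956)]{S56}
A.~V. Skorokhod.
Limit theorems for stochastic processes.
\emph{Theory Probab. Appl.}, 1:261--290, 1956.

\bibitem[Whitt(2002)]{W02}
W.~Whitt.
\emph{Stochastic-Process Limits}.
Springer, 2002.

\end{thebibliography}

\end{document}
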